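\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\mathfrak{W}}
\newcommand{\Mpr}{\mathcal{M}_{\mathrm{pr}}}
\newcommand{\ClassCs}{\boldsymbol{A}^{\circ}_{\mathrm{s}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}[Le]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the sharp transference principle\\ for $\BMO$ and $A_p$}
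\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stolyarov and Zatitskiy showed how to turn a measure-valued martingale into a
periodic function whose distributions over all intervals are under control.
We give a short proof of their theorem. It rests on a single estimate, applied
once, whose loss does not depend on the number of steps of the martingale.
Hence the proof works for infinite martingales too. This yields the equality
of the sharp John--Nirenberg and Reverse H\"older constants on the interval,
the line, and the circle without the theory of locally concave functions.
\end{abstract}

\section{Preliminaries and results}

\subsection{The John--Nirenberg inequality}
Intervals of averaging are bounded and open, $I=(0,1)$, and
$\av{\vf}{J}=|J|^{-1}\int_J\vf$. For $X=I$ or $X=\R$ and $p\in[1,\infty)$, put
\[
\|\vf\|_{p,X}=\sup_{J\subset X}\av{|\vf-\av{\vf}{J}|^p}{J}^{1/p}.
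\]
A function on the circle $\T$ is a $1$-periodic function on the line, and its
norm is computed over all intervals $J\subset\R$, however long.

Let $C_{3,p}^X$ be the supremum of those $C$ for which
$\exp(C\vf/\|\vf\|_{p,X})$ is integrable over $I$ for every non-constant
$\vf\in\BMO(X)$. Restriction to $I$ does not increase the norm, so
$C_{3,p}^I\leq C_{3,p}^{\R}\leq C_{3,p}^{\T}$. By the work of
Korenovskii~\cite{Kor} ($p=1$), Slavin~\cite{Sl} ($1\leq p\leq2$), and Slavin
and Vasyunin~\cite{SV11,SV17} ($p\geq2$),
\begin{equation}\label{Kappa}
C_{3,p}^I=\kappa_p,\qquad\text{where}\quad
\kappa_p^p=\int_0^\infty|t-1|^pe^{-t}\,dt
=\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1.
\end{equation}
The four theorems of this section are due to Stolyarov and
Zatitskiy~\cite{SZ}.

\begin{Th}\label{JN}
If $1\leq p<\infty$, then $C_{3,p}^{\T}=C_{3,p}^{\R}=C_{3,p}^I$.
\end{Th}

More is known for the quadratic norm. By~\cite{SV12}, the least constant in
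\begin{equation}\label{Lp}
\|\vf\|_{p,I}\leq c_p\|\vf\|_{2,I}
\end{equation}
is $c_p=1$ for $p\leq2$ and $c_p=(\frac p2\Gamma(p))^{1/p}$ for $p>2$.

\begin{Th}\label{LpTh}
The least constant in~\eqref{Lp} does not change when $I$ is replaced with
$\R$ or $\T$.
\end{Th}

The opposite bound $\|\vf\|_2\leq\|\vf\|_p$, $p>2$, is also discussed
in~\cite{SZ}, though not by transference. We treat it in the appendix.
Next, Vasyunin and Volberg~\cite{VV} proved that
\begin{equation}\label{Weak}
\sup_{\|\vf\|_{2,I}\leq1}\big|\{x\in I\mid|\vf(x)-\av{\vf}{I}|\geq\lambda\}\big|
=G(\lambda):=
\begin{cases}
1,&0<\lambda\leq1;\\
\lambda^{-2},&1\leq\lambda\leq2;\\
\frac14e^{2-\lambda},&2\leq\lambda.
\end{cases}
\end{equation}

\begin{Th}\label{WeakTh}
Formula~\eqref{Weak} remains true with $\|\vf\|_{2,\R}$ or $\|\vf\|_{2,\T}$ in
place of $\|\vf\|_{2,I}$.
\end{Th}

\subsection{Muckenhoupt weights}
For a weight $w>0$ and $p\in(1,\infty)$, put
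\[
[w]_{A_p(X)}=\sup_{J\subset X}\av{w}{J}\av{w^{-\frac1{p-1}}}{J}^{p-1},\qquad
[w]_{A_\infty(X)}=\sup_{J\subset X}\av{w}{J}e^{-\av{\log w}{J}},
\]
with the same convention for the circle. The sharp Reverse H\"older inequality
on the interval was found by Vasyunin~\cite{Va}. We will not need his
formulas.

\begin{Th}\label{RH}
Let $1<p\leq\infty$, $q\neq0$, and $C\geq1$. The quantity
\[
\sup_{[w]_{A_p(X)}\leq C}\frac{\av{w^q}{I}^{1/q}}{\av{w}{I}},
\]
finite or not, is the same for $X=I$, $X=\R$, and $X=\T$.
\end{Th}

\subsection{Transference to the circle}
In~\cite{SZ} these statements are derived from one main theorem, which builds
a periodic function from a measure-valued martingale. It is Theorem~2.3 there
and Theorem~\ref{Main} below. See~\cite{SVZ,SZ22} for later uses of the
method. Our purpose is to simplify the proof of this theorem.

We borrow from~\cite{SZ} the idea of homogenization, which is credited there
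to Nazarov: one fills an interval with copies of a function, and the copies
shrink geometrically towards the endpoints. Related devices are Nazarov's
remodeling and its iterated version due to Kakaroumpas and Treil,
see~\cite{KT}. The function we construct is a close relative of the one
in~\cite{SZ}. The new part is the way it is estimated.

The bulk of the original proof (Lemmas~2.7 and~2.4 in~\cite{SZ}) shows that
homogenization and gluing keep functions inside the prescribed class. This
takes two parameters, separate arguments for long and short intervals, and a
comparison of each short interval with an interval for the function before
homogenization. Each gluing adds an error, so the parameters are chosen anew
every time.

We need neither lemma. We use homogenization only to control the intervals
that have a common endpoint with the homogenized one, and for those the bound
is immediate, whatever function has been copied. This is enough: at the first
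step of the construction that cuts a given interval, all its pieces are of
this kind.

Section~\ref{S2} contains the whole proof of the main theorem and uses no
outside results. In Sections~\ref{S3} and~\ref{S4} we run the same
construction for infinitely many steps and obtain
Theorems~\ref{JN}--\ref{RH}. This replaces the use of the theory
of~\cite{SZ16}, of monotonic rearrangements, and of approximation by simple
functions. The values~\eqref{Kappa}--\eqref{Weak}, which concern the interval
alone, are quoted, as they are in~\cite{SZ}.

\section{From martingales to periodic functions}\label{S2}
Let $Y\subset\R^d$ be closed. Let $\Mpr(Y)$ be the set of Borel probability
measures on $Y$, with the weak-* topology given by bounded continuous
functions, and let $\Delta=\{\delta_y\mid y\in Y\}$. The distribution of a
$Y$-valued function $\vf$ over a set $E\subset\R$ of finite positive measure
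is
\[
\mu_{\vf|_E}(A)=\frac{|\{x\in E\mid\vf(x)\in A\}|}{|E|}.
\]
We write $\mu_\vf$ for $\mu_{\vf|_I}$. Inequalities between measures are
understood setwise. Fix an open subset $\Om$ of $\Mpr(Y)$ that contains
$\Delta$. The next two definitions come from~\cite{SZ}.

\begin{Def}
The class $\ClassCs(Y,\Om)$ consists of the measurable $1$-periodic functions
$\vf\colon\R\to Y$ that take finitely many values off a null set and satisfy
\[
\cl\{\mu_{\vf|_J}\mid J\subset\R\text{ is an interval}\}\subset\Om.
\]
\end{Def}

Let $S_0\subset S_1\subset\ldots$ be finite algebras on a probability space,
with $S_0$ trivial. Atoms are assumed to have positive probability. The
children of an atom $\omega$ of $S_n$ are the atoms of $S_{n+1}$ inside it.

\begin{Def}
A measure-valued martingale $M=\{M_n\}_n$ adapted to $\{S_n\}_n$ is a simple
$(\Om,\Delta)$-martingale if it stops at some time $n_0$, the values of
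$M_{n_0}$ lie in $\Delta$, and
\begin{equation}\label{Hull}
\conv\{M_{n+1}(\omega')\mid\omega'\text{ is a child of }\omega\}\subset\Om
\end{equation}
for every $n$ and every atom $\omega$ of $S_n$.
\end{Def}

\begin{Th}[Theorem 2.3 in~\cite{SZ}]\label{Main}
For every simple $(\Om,\Delta)$-martingale $M$, there is
$\vf\in\ClassCs(Y,\Om)$ with $\mu_\vf=M_0$.
\end{Th}

Fix $\eps\in(0,1)$. The points $\frac12(1+\eps)^{-k}$ and
$1-\frac12(1+\eps)^{-k}$, $k=0,1,\ldots$, cut $I$ into intervals, which we
call \emph{blocks}. The blocks of any other interval $Q$ are obtained by an
affine change of variable. Every block $W$ of $Q$ satisfies
\begin{equation}\label{Whitney}
|W|=\eps\dist(W,\partial Q).
\end{equation}

\begin{Le}\label{End}
Let $\vf$ have the same distribution $\nu$ over all the blocks of $Q$. If an
interval $E\subset Q$ has a common endpoint with $Q$, then
$\mu_{\vf|_E}\leq(1+\eps)\nu$.
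\end{Le}

\begin{proof}
Let $E^*$ be the union of the blocks that meet $E$. At most one of them is not
contained in $E$. Its distance to $\partial Q$ is at most $|E|$, so
$|E^*|\leq(1+\eps)|E|$ by~\eqref{Whitney}. Therefore,
\[
|E|\,\mu_{\vf|_E}\leq|E^*|\,\mu_{\vf|_{E^*}}=|E^*|\,\nu\leq(1+\eps)|E|\,\nu.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $K\subset\Om$ be the union of the values of $M$ and of the finitely many
convex hulls~\eqref{Hull} with $n<n_0$.

\medskip\noindent\textbf{The construction.}
We define intervals called \emph{cells}, and label each cell of generation $n$
with an atom of $S_n$. The cells of generation $0$ are $(k,k+1)$,
$k\in\mathbb Z$, labelled with the whole probability space. Given a cell with
the label $\omega$, we cut each of its blocks into cells of the next
generation: one cell for each child $\omega'$ of $\omega$, in a fixed order,
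with the label $\omega'$ and the relative length $P(\omega')/P(\omega)$. Each
generation covers $\R$ up to a countable set. On a cell of generation $n_0$
with the label $\omega$, we put $\vf=y$, where $M_{n_0}(\omega)=\delta_y$.

The function $\vf$ is $1$-periodic and takes finitely many values. Since
$M_n(\omega)=\sum_{\omega'}\frac{P(\omega')}{P(\omega)}M_{n+1}(\omega')$,
backward induction on $n$ gives
\begin{equation}\label{Cells}
\mu_{\vf|_W}=\mu_{\vf|_Q}=M_n(\omega_Q)
\end{equation}
whenever $Q$ is a cell of generation $n$, $\omega_Q$ is its label, and $W$ is
one of its blocks. In particular, $\mu_\vf=M_0$.

\medskip\noindent\textbf{The estimate.}
We claim that for every interval $J\subset\R$,
\begin{equation}\label{Dom}
\mu_{\vf|_J}\leq(1+\eps)\nu\quad\text{for some }\nu\in K.
\end{equation}
If $J$ lies in a cell of generation $n_0$, then $\mu_{\vf|_J}$ is itself a
value of $M$. Otherwise, let $n$ be the first generation in which no cell
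contains $J$. If a cell $Q$ of this generation meets $J$, then $J\cap Q$ has a
common endpoint with $Q$. We sum over these cells and use~\eqref{Cells} and
Lemma~\ref{End}:
\[
\mu_{\vf|_J}=\sum_Q\frac{|J\cap Q|}{|J|}\,\mu_{\vf|_{J\cap Q}}
\leq(1+\eps)\sum_Q\frac{|J\cap Q|}{|J|}\,M_n(\omega_Q).
\]
If $n=0$, the last sum equals $M_0$. If $n>0$, then $J$ lies in one cell of
generation $n-1$. So all the $\omega_Q$ are children of one atom, and the sum
belongs to the hull~\eqref{Hull} of that atom. This proves~\eqref{Dom}.

\medskip\noindent\textbf{The choice of $\eps$.}
All our measures lie in the finite dimensional simplex $\Sigma$ spanned by the
values of $M_{n_0}$, where the weak-* topology is that of the total variation
norm. Since $K$ is compact and $\Om$ is open, the closed $2\eps$-neighborhood
of $K$ in $\Sigma$ is a compact subset of $\Om$ when $\eps$ is small. It
contains every $\mu_{\vf|_J}$, because~\eqref{Dom} gives
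$\|\mu_{\vf|_J}-\nu\|=2(\mu_{\vf|_J}-\nu)_+(Y)\leq2\eps$.
\end{proof}

\section{Proofs of Theorems~\ref{LpTh},~\ref{WeakTh}, and~\ref{RH}}\label{S3}
The bound~\eqref{Dom} does not involve $n_0$, so the construction need not
stop. By a \emph{splitting} we mean the family of intervals obtained as
follows. We start with $I$, and at each step cut every current interval $L$
into two intervals $L_-$ and $L_+$, in such a way that the maximal length
tends to zero. We denote the segment joining two measures by $[\mu,\nu]$.

\begin{Le}\label{Infinite}
Given a Borel function $\vf$ on $I$, a splitting, and $\eps\in(0,1)$, there is
a $1$-periodic function $\psi$ with $\mu_\psi=\mu_\vf$ and the following
property. For every interval $J\subset\R$, there are an interval $L$ of the
splitting and $\nu\in[\mu_{\vf|_{L_-}},\mu_{\vf|_{L_+}}]$ such that
$\mu_{\psi|_J}\leq(1+\eps)\nu$.
\end{Le}

\begin{proof}
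Take the intervals $L$ of step $n$ as the atoms of $S_n$, put
$M_n(L)=\mu_{\vf|_L}$, and construct the cells of all generations. Off a
countable set, each $x\in\R$ lies in a cell of every generation. The labels of
these cells are nested, and their midpoints converge to a point $\tau(x)$. The
map $\tau$ is Borel and $1$-periodic.

Let $W$ be a block of a cell with the label $L$. For any interval
$L'\subset L$ of a later step, the cells labelled $L'$ fill the fraction
$|L'|/|L|$ of $W$, and $\tau\in\cl L'$ on them. Passing to the limit in
Riemann sums, we get $\av{g(\tau)}{W}=\av{g}{L}$ for all $g\in C[0,1]$. Thus
$\tau|_W$ is uniformly distributed on $L$, and $\psi=\vf\circ\tau$
satisfies~\eqref{Cells} for all $n$.

By induction, a cell is no longer than its label. So for any $J$ there is a
first generation in which no cell contains $J$, and the proof of~\eqref{Dom}
applies.
\end{proof}

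Consider the three functionals
\begin{equation}\label{Phi}
\Phi(\mu)=\int t^2d\mu-\Big(\int t\,d\mu\Big)^2,\quad
\Big(\int t\,d\mu\Big)^{\frac1p}\Big(\int t^{-\frac1{p-1}}d\mu\Big)^{\frac{p-1}p},\quad
\log\int t\,d\mu-\int\log t\,d\mu,
\end{equation}
the last two for measures on $(0,\infty)$. The quantity
$[\vf]_{\Phi,X}=\sup_{J\subset X}\Phi(\mu_{\vf|_J})$ equals
$\|\vf\|_{2,X}^2$, $[\vf]_{A_p(X)}^{1/p}$, and $\log[\vf]_{A_\infty(X)}$,
respectively. In each case $\Phi(\mu)=\inf_c\int F_c\,d\mu$ with $F_c\geq0$
(compare~\cite{ASZ}), namely,
\[
F_c(t)=(t-c)^2,\qquad
\frac1p\cdot\frac tc+\frac{p-1}p\Big(\frac ct\Big)^{\frac1{p-1}},\qquad
\frac tc-1-\log\frac tc,
\]
where $c>0$ in the last two cases. Hence $\Phi$ is concave, and
\begin{equation}\label{Mono}
\mu\leq(1+\eps)\nu\quad\Longrightarrow\quad\Phi(\mu)\leq(1+\eps)\Phi(\nu).
\end{equation}

\begin{Th}\label{Rearr}
Let $\Phi$ be one of the functionals~\eqref{Phi}, let
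$B=[\vf]_{\Phi,I}<\infty$, and let $\eps\in(0,1)$. There is a $1$-periodic
function $\psi$ such that $\mu_\psi=\mu_\vf$ and
$[\psi]_{\Phi,\R}\leq(1+\eps)^2B$.
\end{Th}

\begin{proof}
By Lemma~\ref{Infinite} and~\eqref{Mono}, it suffices to find a splitting such
that $\Phi\leq(1+\eps)B$ on all the segments
$[\mu_{\vf|_{L_-}},\mu_{\vf|_{L_+}}]$. This is Vasyunin's splitting lemma
(see~\cite{Va,SV11}), and we include a proof.

Put $\delta=\eps/(1+\eps)<\frac12$. Given $L$ and $s\in[\delta,1-\delta]$, cut
$L$ so that its left part $L_-$ has length $s|L|$. Let $T_\pm$ be the set of
those $s$ for which $\Phi>(1+\eps)B$ somewhere on
$[\mu_{\vf|_L},\mu_{\vf|_{L_\pm}}]$. Both sets are relatively open, since the
integrals in~\eqref{Phi} depend continuously on $s$. They are disjoint, since
$\Phi$ is concave, $\mu_{\vf|_L}$ lies between $\mu_{\vf|_{L_-}}$ and
$\mu_{\vf|_{L_+}}$, and $\Phi(\mu_{\vf|_L})\leq B$. For $s=\delta$ we have
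$\mu_{\vf|_{L_+}}\leq(1+\eps)\mu_{\vf|_L}$, so $\delta\notin T_+$
by~\eqref{Mono}. Similarly, $1-\delta\notin T_-$. As $[\delta,1-\delta]$ is
connected, some $s$ belongs to neither set. We use this $s$ to cut $L$. The
lengths at step $n$ are then at most $(1-\delta)^n$.
\end{proof}

In the three proofs below, the upper bounds for $\R$ and $\T$ follow by
restriction to intervals. We only have to supply periodic functions that are
almost extremal.

\begin{proof}[Proof of Theorem~\ref{LpTh}]
Let $c<c_p$. Rescaling a suitable subinterval to $I$, we find $\vf$ with
$\|\vf\|_{2,I}\leq1$ and $\av{|\vf-\av{\vf}{I}|^p}{I}^{1/p}>c$.
Theorem~\ref{Rearr} gives a periodic $\psi$ with $\|\psi\|_{p,\R}>c$ and
$\|\psi\|_{2,\R}\leq1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WeakTh}]
Apply Theorem~\ref{Rearr} to the functions with $\|\vf\|_{2,I}\leq1$ and
divide the results by $1+\eps$. This shows that the supremum over the unit
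ball of $\|\cdot\|_{2,\T}$ is at least $G((1+\eps)\lambda)$. It remains to use
the continuity of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RH}]
For $C=1$ all the weights are constant. Let $C>1$, $[w]_{A_p(I)}\leq C$, and
$\theta\in(0,1)$. By Jensen's inequality,
$[w^\theta]_{A_p(I)}\leq C^\theta<C$. So Theorem~\ref{Rearr} with a small
$\eps$ gives a weight $v$ with $[v]_{A_p(\T)}\leq C$ that is distributed as
$w^\theta$. As $\theta\uparrow1$, we have $\av{w^\theta}{I}\to\av{w}{I}$ and
$\av{w^{\theta q}}{I}\to\av{w^q}{I}$, by monotone convergence where the
integrand exceeds $1$ and by bounded convergence elsewhere.
\end{proof}

\section{Proof of Theorem~\ref{JN}}\label{S4}
For a random variable $\xi$, put $\osc_p\xi=(\E|\xi-\E\xi|^p)^{1/p}$. This is
a seminorm, and we use the same notation for distributions. Let $\eta$ have
the density $e^{-t}$ on $(0,\infty)$, so that it is distributed as $-\log x$
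on $I$. Then $\osc_p\eta=\kappa_p$ and $\kappa_2=1$. We need a special case of
the known fact that truncation reduces oscillation.

\begin{Le}\label{Trunc}
For any $c\in[0,\infty]$, we have $\osc_p(\eta-c)_+\leq\kappa_p$.
\end{Le}

\begin{proof}
Write $\eta-1=U+V$, where $U$ and $V$ are $(\eta-c)_+$ and $\min(\eta,c)$ with
their means subtracted. By convexity, $|U+V|^p\geq|U|^p+h(U)V$, where
$h(u)=p|u|^{p-1}\sign u$. Both $h(U)$ and $V$ are non-decreasing functions of
$\eta$, so Chebyshev's integral inequality gives
$\E(h(U)V)\geq\E h(U)\E V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{JN}]
Apply Lemma~\ref{Infinite} to $\vf(x)=-\log x$ and the following splitting:
an interval $(0,a)$ is cut at $e^{-\eps}a$, and any other interval is cut in
half. We claim that
\begin{equation}\label{OscNu}
\osc_p\nu\leq\kappa_p+\eps\quad\text{for all }p\geq1,\text{ all }L,
\text{ and all }\nu\in[\mu_{\vf|_{L_-}},\mu_{\vf|_{L_+}}].
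\end{equation}
If $0$ is not an endpoint of $L$, then $\nu$ is supported on a segment of
length $\eps$, and this is clear. If $L=(0,a)$, then a shift of $\nu$ is a
convex combination of the distribution of $\eta$ and a distribution on
$[-\eps,0]$. Denote the first coefficient by $e^{-c}$, and let $\xi$ be a
random variable with this shifted distribution. Then $\xi_+$ is distributed
as $(\eta-c)_+$, while $\xi-\xi_+\in[-\eps,0]$. So~\eqref{OscNu} follows from
Lemma~\ref{Trunc}.

Now let $\mu\leq(1+\eps)\nu$ be a probability measure. Put $g=d\mu/d\nu$, and
let $m_\mu$ and $m_\nu$ be the means. We have
$\int(g-1)^2d\nu=\int g^2d\nu-1\leq\eps$, and so
\[
|m_\mu-m_\nu|=\Big|\int(t-m_\nu)(g-1)\,d\nu\Big|
\leq\sqrt\eps\,\osc_2\nu\leq\sqrt\eps\,(1+\eps).
\]
Since $\osc_p\mu\leq(1+\eps)^{1/p}\osc_p\nu+|m_\mu-m_\nu|$, the periodic
function $\psi$ given by Lemma~\ref{Infinite} satisfies
\[
\|\psi\|_{p,\T}\leq(1+\eps)(\kappa_p+\eps+\sqrt\eps).
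\]
On the other hand, $\int_Ie^\psi=\int_Ie^\vf=\infty$, whence
$C_{3,p}^{\T}\leq\|\psi\|_{p,\T}$. Letting $\eps\to0$ and using~\eqref{Kappa},
we obtain $C_{3,p}^{\T}\leq\kappa_p=C_{3,p}^I$.
\end{proof}

The same function satisfies
$|\{x\in I\mid\psi(x)-\av{\psi}{I}\geq\lambda\}|=e^{-1-\lambda}$ for
$\lambda\geq0$. So the exponent in the tail form of the John--Nirenberg
inequality cannot exceed $\kappa_p$ on the line or the circle either. For
$p=1$, this is Korenovskii's constant $2/e$.

\appendix
\section{The lower bound for the $\BMO_p$ norm}
For $p>2$, H\"older's inequality gives $\|\vf\|_{2,X}\leq\|\vf\|_{p,X}$.
In~\cite{SV12} and in Theorem~1.4 of the arXiv version of~\cite{SZ}, this
bound is said to be sharp, the test functions being those with the values
$\pm1$. We show that it is sharp exactly when $p\leq3$, on each of $I$, $\R$,
and $\T$. This is why it is left out of Theorem~\ref{LpTh}. Nothing above
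depends on this appendix.

If $s$ takes the values $\pm1$ and $\av{s}{J}=u$, then
\[
\av{|s-u|^p}{J}=H_p(u):=\frac{1+u}2(1-u)^p+\frac{1-u}2(1+u)^p
=1+\frac{p(p-3)}2u^2+O(u^4).
\]
Since $H_3(u)=1-u^4$, the function $s=\sign\sin2\pi x$ has $\|s\|_{p,X}=1$ for
all $p\in[1,3]$. This proves sharpness for $p\leq3$.

Let $p>3$ and fix $u\in(0,1)$ with $H_p(u)>1$. If the bound were sharp,
restriction and rescaling would give functions $\vf_k$ on $I$ with zero mean,
$\|\vf_k\|_{p,I}\leq1$, and $\int_I\vf_k^2\to1$. By uniform convexity,
$\vf_k^2\to1$ in $L_{p/2}(I)$. Let $s_k=1$ where $\vf_k\geq0$ and $s_k=-1$
elsewhere. Then $\vf_k-s_k\to0$ in $L_p(I)$ and $\av{s_k}{I}\to0$. For large
$k$ we have $\av{s_k}{I}<u$, so Riesz's rising sun lemma provides disjoint
subintervals of $I$ that cover almost all of $\{s_k=1\}$ and on each of which
$s_k$ has the average $u$. Their total length is at least $1/3$ for large $k$.
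Hence one of them, $J_k$, satisfies
$\av{|\vf_k-s_k|^p}{J_k}\leq3\int_I|\vf_k-s_k|^p\to0$. Thus
$\liminf\|\vf_k\|_{p,I}^p\geq H_p(u)>1$, a contradiction.

\begin{thebibliography}{99}
\bibitem{ASZ} M.~Abdrakhmanov, L.~Slavin, P.~Zatitskii,
\emph{Monotone rearrangement in averaging classes}, arXiv:2306.16690.

\bibitem{KT} S.~Kakaroumpas, S.~Treil,
\emph{``Small step'' remodeling and counterexamples for weighted estimates
with arbitrarily ``smooth'' weights}, arXiv:1811.11299.

\bibitem{Kor} A.~A.~Korenovskii,
\emph{The connection between mean oscillations and exact exponents of
summability of functions}, Mat. Sb. \textbf{181} (1990), 1721--1727.

\bibitem{Sl} L.~Slavin,
\emph{The John--Nirenberg constant of $\BMO^p$, $1\leq p\leq2$},
arXiv:1506.04969.

\bibitem{SV11} L.~Slavin, V.~Vasyunin,
\emph{Sharp results in the integral-form John--Nirenberg inequality},
Trans. Amer. Math. Soc. \textbf{363} (2011), 4135--4169.

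\bibitem{SV12} L.~Slavin, V.~Vasyunin,
\emph{Sharp $L^p$ estimates on $\BMO$},
Indiana Univ. Math. J. \textbf{61} (2012), 1051--1110; arXiv:1110.1771.

\bibitem{SV17} L.~Slavin, V.~Vasyunin,
\emph{The John--Nirenberg constant of $\BMO^p$, $p>2$},
St. Petersburg Math. J. \textbf{28} (2017), 181--196.

\bibitem{SVZ} D.~Stolyarov, V.~Vasyunin, P.~Zatitskiy,
\emph{Sharp multiplicative inequalities with $\BMO$~I}, arXiv:2001.09454.

\bibitem{SZ16} D.~Stolyarov, P.~Zatitskiy,
\emph{Theory of locally concave functions and its applications to sharp
estimates of integral functionals}, Adv. Math. \textbf{291} (2016), 228--273.

\bibitem{SZ} D.~Stolyarov, P.~Zatitskiy,
\emph{Sharp transference principle for $\BMO$ and $A_p$}, arXiv:1908.09497.

\bibitem{SZ22} D.~Stolyarov, P.~Zatitskiy,
\emph{On locally concave functions on simplest non-convex domains},
arXiv:2204.12719.

\bibitem{Va} V.~Vasyunin,
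\emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt
weights}, St. Petersburg Math. J. \textbf{15} (2004), 49--79.

\bibitem{VV} V.~Vasyunin, A.~Volberg,
\emph{Sharp constants in the classical weak form of the John--Nirenberg
inequality}, Proc. Lond. Math. Soc. \textbf{108} (2014), 1417--1434.
\end{thebibliography}

\end{document}
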